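\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Fi}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}

\title{Survival Among a Poisson System of Moving Traps:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Drewitz, G\"artner, Ram\'irez and Sun on the
survival probability of a random walk among a Poisson system of moving traps on $\Z^d$.
The upper and lower annealed bounds, for soft and hard traps alike, come from inserting
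explicit weights into one first passage identity. The existence and the positivity of the
quenched Lyapunov exponent come from one concentration inequality, which is uniform in
the killing rate. The only random walk estimate that we import is the local central limit
theorem. In particular, the proofs need no Pascal principle, Tauberian theorem, shape
theorem or multiscale analysis. They also yield an almost sure error term in the quenched
asymptotics, and the behavior of the quenched exponent for small killing rates.
\end{abstract}

\section{Introduction}

\subsection{Model and results}

Place a Poisson number of traps with mean $\nu>0$ at each site of $\Z^d$, independently,
and let the traps move as independent simple symmetric random walks with jump rate
$\rho>0$. Write $\xi(t,x)$ for the number of traps at $x$ at time $t$. A further simple
symmetric random walk $X$, with jump rate $\kappa\geq0$ and $X(0)=0$, is killed at rate
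$\gamma$ by each trap that shares its site. Its {\em quenched survival probability} is
\begin{equation}\label{Z}
Z_t=Z^\gamma_{t,\xi}:=\E^X_0\Big[\exp\Big\{-\gamma\int_0^t\xi(s,X(s))\dd s\Big\}\Big],
\end{equation}
and its {\em annealed survival probability} is the average $\E^\xi[Z_t]$ over the traps.
For $\gamma=\infty$ we use the conventions $\infty\cdot0=0$ and $1/\infty=0$. Let
$p_t(\cdot)$ be the transition kernel of the simple symmetric random walk with jump rate
$1$, and let $G_d(0):=\int_0^\infty p_t(0)\dd t$.

The following two theorems are due to Drewitz, G\"artner, Ram\'irez and Sun
\cite[Theorems 1.1 and 1.2]{DGRS12}, apart from the refinements noted below.

\begin{teo}\label{T:ann}{\bf [Annealed survival probability]}
Let $\gamma\in(0,\infty]$, $\kappa\geq0$ and $\rho,\nu>0$. As $t\to\infty$,
\[
-\log\E^\xi[Z_t]=(1+o(1))\times
\begin{cases}
\nu\sqrt{8\rho t/\pi}, & d=1,\\
\nu\pi\rho\,t/\log t, & d=2,\\
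\lambda_{d,\gamma,\kappa,\rho,\nu}\,t, & d\geq3,
\end{cases}
\]
where, for $d\geq3$, the annealed Lyapunov exponent is finite and satisfies
\begin{equation}\label{lambda}
\lambda_{d,\gamma,\kappa,\rho,\nu}\geq\lambda_{d,\gamma,0,\rho,\nu}
=\frac{\nu}{1/\gamma+G_d(0)/\rho}.
\end{equation}
\end{teo}

\begin{teo}\label{T:que}{\bf [Quenched survival probability]}
Let $d\geq1$, $\gamma\in(0,\infty)$, $\kappa\geq0$ and $\rho,\nu>0$. There is a constant
$\tilde\lambda=\tilde\lambda_{d,\gamma,\kappa,\rho,\nu}\in(0,\gamma\nu]$ such that
$\P^\xi$-a.s.,
\[
-\log Z_t=\tilde\lambda t+O(t^{4/5})\qquad\text{as }t\to\infty.
\]
Moreover, $\tilde\lambda/\gamma\to\nu$ as $\gamma\downarrow0$ with the other parameters fixed.
\end{teo}

\noindent{\bf Remark.} The statement in \cite{DGRS12} has the error term $o(t)$ and the
bounds $0<\tilde\lambda\leq\gamma\nu+\kappa$. Removing $\kappa$ takes only Jensen's
inequality. The error term and the limit $\gamma\downarrow0$ are by-products of our proof
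that $\tilde\lambda>0$.

\subsection{Relation to the parabolic Anderson model}

Let $\Delta$ be the generator of the rate $1$ walk. The Feynman--Kac solution of the
parabolic Anderson model (PAM) $\partial_tu=\kappa\Delta u-\gamma\xi u$,
$u(0,\cdot)\equiv1$, is given at the origin by
\begin{equation}\label{u}
u(t,0)=\E^X_0\Big[\exp\Big\{-\gamma\int_0^t\xi(t-s,X(s))\dd s\Big\}\Big].
\end{equation}
Since $\xi$ is reversible, $u(t,0)$ and $Z_t$ have the same law for each fixed $t$. Our
proof of Theorem~\ref{T:que} uses little more than these fixed-time laws, so it also gives
\cite[Theorem 1.3]{DGRS12}.

\begin{teo}\label{T:pam}{\bf [Quenched solution of PAM]}
In the setting of Theorem~\ref{T:que}, $\P^\xi$-a.s.,
$-\log u(t,0)=\tilde\lambda t+O(t^{4/5})$ as $t\to\infty$.
\end{teo}

\subsection{Review of related results}

\subsubsection{Annealed asymptotics}
The proof of Theorem~\ref{T:ann} in \cite{DGRS12}, surveyed in \cite{ADS19}, has three
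parts. The case $\kappa=0$ is solved by Tauberian arguments, separately for
$\gamma<\infty$ and $\gamma=\infty$. The upper bound is reduced to this case by the Pascal
principle of Moreau, Oshanin, B\'enichou and Coppey \cite{MOBC04}, which is proved by
induction in discrete time and then carried to continuous time. The lower bound is reduced
to the same case by keeping a growing box free of traps and comparing hitting times.
Jain's recent extension to inhomogeneous densities \cite{J26} retains the three parts,
with a cumulant expansion for $\kappa=0$ and a direct proof of the Pascal principle.

We replace the three parts by the identity in Lemma~\ref{L:id}. The decomposition behind
it is not new: for hard Brownian traps it is the integral equation of Bray, Majumdar and
Blythe \cite{BMB03}, and versions of it appear in \cite{MOBC04,DGRS12}. Closest to our
use of it is the work of Peres, Sinclair, Sousi and Stauffer \cite[Section 3]{PSSS13} on
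hard Brownian traps. Their upper bound for $d\geq2$ is the analogue of taking a constant
weight in Lemma~\ref{L:id}. They use a separate argument for $d=1$, quote the asymptotics
of the Wiener sausage, and obtain the exponential rate for $d\geq3$ up to constants. What
we add is that one explicit weight in each dimension gives the sharp bounds in both
directions, for all $\gamma$, with no prior knowledge of the case $\kappa=0$. Confining
$X$ for the lower bound is the strategy of \cite{BB02,DGRS12,PSSS13}, and we use the radii
of \cite{PSSS13}.

\subsubsection{Quenched asymptotics}
In \cite{DGRS12}, the existence of $\tilde\lambda$ is derived from a shape theorem, and
both existence and positivity rely on multiscale estimates of Kesten and Sidoravicius
\cite{KS03,KS05}. The theory for more general dynamic environments in \cite{EHM14,EHM15}
is also based on multiscale analysis.

Our starting point is a device that \cite[Section 4.3]{DGRS12} uses only to pass from
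$Z_t$ to $u(t,0)$. There, the traps are split into independent sparse families, and a
martingale bounds the variance of $\log Z_t$. We run this argument with exponential
moments, in the manner of Liu and Watbled \cite{LW09}. For directed polymers it is well
known that concentration controls the convergence of the mean free energy
\cite{LW09,AZ13}, and that weak coupling can be studied at a time scale depending on the
coupling \cite{BL17}. The point here is that both the fluctuations and the error in the
mean are of order at most $\gamma t^{4/5}+1$, uniformly as $\gamma\downarrow0$. For small
$\gamma$, the annealed bound at a single time therefore forces $\tilde\lambda>0$, and
monotonicity in $\gamma$ does the rest. We do not reprove the shape theorem of
\cite{DGRS12}, nor treat the catalytic case $\gamma<0$.

\subsection{Outline}
Section~\ref{S:ann} proves Theorem~\ref{T:ann}. Section~\ref{S:que} proves
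Theorems~\ref{T:que} and \ref{T:pam}. From Section~\ref{S:ann} it needs only the notation,
the standard facts listed at the beginning, and the bound \eqref{Slow}.

\section{Annealed survival probability}\label{S:ann}

We first fix notation and state the standard facts that we use. Let $\P^Y_y$ be the law of
a trap $Y$ started at $y$, and let $\Q:=\sum_{y\in\Z^d}\P^Y_y$. We write $\Q[\,\cdot\,]$
for integration against this infinite measure. It is invariant under shifts of time and
space, and $\Q(Y(s)=x)=1$ for all $s$ and $x$. The trap trajectories $(Y_j)$ form a
Poisson point process with intensity $\nu\Q$. Hence, for measurable $f$ of constant sign
with values in $[-\infty,\infty)$,
\begin{equation}\label{poisson}
\E^\xi\big[e^{\sum_jf(Y_j)}\big]=\exp\big\{\nu\,\Q[e^f-1]\big\}.
\end{equation}

Let $q_s:=p_{\rho s}$ be the kernel of a trap. Its Fourier transform is positive, so
\begin{equation}\label{max}
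q_s(x)\leq q_s(0)\qquad\text{for all }s\geq0,\ x\in\Z^d.
\end{equation}
The local central limit theorem (see e.g.\ \cite[Chapter 2]{LL10}) gives
\begin{equation}\label{lclt}
q_s(x)=\Big(\frac{d}{2\pi\rho s}\Big)^{d/2}(1+o(1))
\qquad\text{as }s\to\infty\text{ and }|x|^2/s\to0.
\end{equation}
Thus $g(t):=\int_0^tq_s(0)\dd s$ is $O(\log t)$ for $d=2$, and it increases to
$G_d(0)/\rho<\infty$ for $d\geq3$. In every dimension there is $c=c(d,\rho)>0$ with
\begin{equation}\label{g}
g(t)\leq c\sqrt t\qquad\text{for all }t\geq0.
\end{equation}

\subsection{Existence of the annealed Lyapunov exponent}

A {\em path} is a right-continuous function $X:[0,\infty)\to\Z^d$ with finitely many jumps
in bounded intervals. Given a path $X$, put
\[
L_t:=\int_0^t1_{\{Y(s)=X(s)\}}\dd s,\qquad S_X(t):=\Q\big[1-e^{-\gamma L_t}\big],
\]
and write $S_0$ when $X\equiv0$. By \eqref{poisson},
\begin{equation}\label{rep}
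\E^\xi[Z_t]=\E^X_0\big[e^{-\nu S_X(t)}\big].
\end{equation}
The inequality $1-ab\leq(1-a)+(1-b)$ for $a,b\in[0,1]$ and the shift invariance of $\Q$
give
\[
S_X(s+t)\leq S_X(s)+S_{X(s+\cdot)-X(s)}(t).
\]
Since the walk has stationary independent increments, the nondecreasing function
$-\log\E^\xi[Z_t]$ is subadditive, as in \cite{DGRS12}. It is finite, because it is at most
$\kappa t+\nu S_0(t)$, and $S_0(t)\leq1+\rho t$ by counting the traps that start at the
origin or jump onto it. By Fekete's lemma, the limit
\[
\lambda_{d,\gamma,\kappa,\rho,\nu}:=-\lim_{t\to\infty}t^{-1}\log\E^\xi[Z_t]
\]
exists in $[0,\infty)$.

\subsection{A first passage identity}

For a path $X$ and a measurable weight $w:[0,\infty)\to[0,\infty)$, define
\begin{equation}\label{K}
K_Xw(r):=\frac{w(r)}{\gamma}+\int_r^\infty w(s)\,q_{s-r}\big(X(s)-X(r)\big)\dd s.
\end{equation}
Note that $K_Xw$ is monotone in $w$, and that $K_Xw\leq K_0w$ by \eqref{max}.

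\begin{lem}\label{L:id}{\bf [First passage identity]}
For every path $X$ and every $\gamma\in(0,\infty]$, there is a measure $\mu_X$ on
$[0,\infty)$ such that $\mu_X([0,t))=S_X(t)$ for all $t$, and for every weight $w$,
\begin{equation}\label{id}
\int_0^\infty w(s)\dd s=\int K_Xw(r)\,\mu_X({\rm d}r).
\end{equation}
\end{lem}

\begin{proof}
Enlarge $\Q$ by an independent exponential variable $\eta$ with mean $1$. Let
$\tau:=\inf\{s:L_s>\eta/\gamma\}$ be the time at which the trap kills $X$, and let
$\mu_X({\rm d}r):=\Q(\tau\in{\rm d}r)$. Then $\mu_X([0,t))=\Q(L_t>\eta/\gamma)=S_X(t)$.
Since $\Q(Y(s)=X(s))=1$, the left side of \eqref{id} equals
$\Q[\int_0^\infty w(s)\dd L_s]$. We split this integral at $\tau$.

If $\gamma=\infty$, the part before $\tau$ vanishes. If $\gamma<\infty$, then given $Y$,
the event $\{\tau>s\}$ has probability $e^{-\gamma L_s}$, so $\tau$ has law
$\gamma e^{-\gamma L_s}\dd L_s$ on $[0,\infty)$. Hence
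\[
\Q\Big[\int_0^\tau w(s)\dd L_s\Big]
=\Q\Big[\int_0^\infty w(s)e^{-\gamma L_s}\dd L_s\Big]
=\int\frac{w(r)}\gamma\,\mu_X({\rm d}r).
\]
On $\{\tau<\infty\}$, right continuity gives $Y(\tau)=X(\tau)$. By the strong Markov
property of $Y$, the part after $\tau$ is therefore the $\mu_X$-integral of the second
term in \eqref{K}.
\end{proof}

So to estimate $S_X(t)$, it suffices to find a weight for which $K_Xw$ is nearly constant
on $[0,t)$.

\subsection{Dimensions $d\geq3$}

Take $w=1_{[0,t)}$. Then $K_Xw\leq(1/\gamma+g(t))1_{[0,t)}$, and \eqref{id} gives, in all
dimensions and for all paths,
\begin{equation}\label{Slow}
S_X(t)\geq\frac{t}{1/\gamma+g(t)}.
\end{equation}
Next take $X\equiv0$ and $w=1_{[0,t+m)}$ with $m>0$. Then $K_0w\geq1/\gamma+g(m)$ on
$[0,t)$, so
\begin{equation}\label{Sup}
S_0(t)\leq\frac{t+m}{1/\gamma+g(m)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:ann} for $d\geq3$]
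By \eqref{rep} and \eqref{Slow}, the exponent is at least $\nu/(1/\gamma+G_d(0)/\rho)$ for
every $\kappa$. For $\kappa=0$, letting $t\to\infty$ and then $m\to\infty$ in \eqref{Sup}
gives the reverse inequality. This is \eqref{lambda}.
\end{proof}

\subsection{Dimensions $d=1,2$}

Define a weight $w_T$, vanishing outside $[0,T)$, its total mass
$\phi(T):=\int_0^Tw_T(s)\dd s$, and a radius $R_T$ by
\[
\begin{array}{llll}
d=1:\quad & w_T(s)=\sqrt{2\rho/\pi}\,(T-s)^{-1/2},\quad
& \phi(T)=\sqrt{8\rho T/\pi},\quad & R_T=T^{1/3},\\[3pt]
d=2: & w_T(s)=\pi\rho/\log T, & \phi(T)=\pi\rho T/\log T, & R_T=\log T.
\end{array}
\]
Call a path {\em confined} if $|X(s)|_\infty\leq R_T$ for all $s\leq T$.

\begin{lem}\label{L:w}
Fix $\eps\in(0,1)$. As $T\to\infty$, $K_Xw_T(r)\to1$ uniformly over confined paths $X$ and
$r\in[0,(1-\eps)T]$.
\end{lem}

\begin{proof}
Let $m:=R_T^{5/2}$, so that $R_T^2\ll m\ll T$. The term $w_T(r)/\gamma$ in \eqref{K} tends
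to $0$. By \eqref{max}, the integral over $[r,r+m]$ is at most $g(m)\,w_T(r+m)$. This is
$O(\sqrt{m/T})$ for $d=1$ and $O(\log m/\log T)$ for $d=2$, so it also tends to $0$. On
$[r+m,T)$ we may apply \eqref{lclt}, because $|X(s)-X(r)|_\infty\leq2R_T$. Up to a factor
$1+o(1)$, the remaining integral is
\begin{align*}
\frac1\pi\int_{r+m}^T\frac{{\rm d}s}{\sqrt{(T-s)(s-r)}}
&=\frac1\pi\int_{m/(T-r)}^1\frac{{\rm d}v}{\sqrt{v(1-v)}}\longrightarrow1, && d=1,\\
\frac1{\log T}\int_{r+m}^T\frac{{\rm d}s}{s-r}
&=\frac{\log(T-r)-\log m}{\log T}\longrightarrow1, && d=2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ann} for $d=1,2$]
Fix $\eps\in(0,1)$ and set $T:=t/(1-\eps)$. For large $t$ we have
$\phi(t)\leq\phi(T)\leq\phi(t)/(1-\eps)$. All error terms below are uniform in $X$.

{\em Upper bound.} Let $X$ be any path, and take $w=w_T1_{[0,t)}$. Then $K_Xw$ vanishes on
$[t,\infty)$. On $[0,t)$ we have $K_Xw\leq K_0w_T=1+o(1)$, by Lemma~\ref{L:w} for the
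constant path. So \eqref{id} gives
\[
(1+o(1))\,S_X(t)\geq\int_0^tw_T(s)\dd s=(1-\eps^{d/2})\,\phi(T).
\]
By \eqref{rep}, $-\log\E^\xi[Z_t]\geq(1-\eps^{d/2}-o(1))\,\nu\phi(t)$.

{\em Lower bound.} Let $X$ be confined, and take $w=w_T$. Keeping only $r\in[0,t)$ in
\eqref{id} and using Lemma~\ref{L:w}, we get
\[
\phi(T)\geq(1-o(1))\,S_X(t).
\]
It remains to bound the probability of confinement. Let $N:=\lceil R_T\rceil$ and
$f(x):=\prod_{i=1}^d\cos(\pi x_i/2N)$. Then $\Delta f=-\beta f$ with
$\beta:=1-\cos(\pi/2N)\leq2/R_T^2$. Stop the martingale $e^{\kappa\beta s}f(X(s))$ at time
$T$ or when $|X|_\infty$ reaches $N$, where $f$ vanishes. Since $f\leq1=f(0)$, this gives
\[
\P^X_0(X\text{ is confined})\geq e^{-2\kappa T/R_T^2}=e^{-o(\phi(t))}.
\]
Restricting \eqref{rep} to confined paths, we obtain
$-\log\E^\xi[Z_t]\leq((1-\eps)^{-1}+o(1))\,\nu\phi(t)$.

Letting $\eps\downarrow0$ in the two bounds completes the proof.
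\end{proof}

\noindent{\bf Remark.} Although it was not needed, the Pascal principle
$S_X(t)\geq S_0(t)$ of \cite{MOBC04,DGRS12} also follows from \eqref{id}; compare
\cite{BMB03,J26}. For $\gamma<\infty$, the measures $\mu_X$ are absolutely continuous, and
\eqref{id} says that the density $f_0$ of $\mu_0$ solves
$f_0(s)/\gamma+\int_0^sf_0(r)q_{s-r}(0)\dd r=1$ a.e. Thus $w(s):=f_0(t-s)1_{\{s<t\}}$
satisfies $K_0w=1_{[0,t)}$ a.e., and $S_0(t)=\int K_Xw\dd\mu_X\leq S_X(t)$. Monotone
convergence gives the case $\gamma=\infty$. The weights $w_T$ are explicit approximations
of this exact one.

\section{Existence and positivity of the quenched Lyapunov exponent}\label{S:que}

From now on $\gamma<\infty$. Put $H_t:=-\log Z_t$ and $h(t):=\E^\xi[H_t]$. Jensen's
inequality for $\E^X_0$ bounds $h$ from above. Jensen's inequality for $\E^\xi$, with
\eqref{rep}, \eqref{Slow} and \eqref{g}, bounds it from below:
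\begin{equation}\label{h}
\frac{\gamma\nu t}{1+c\gamma\sqrt t}\leq h(t)\leq\gamma\nu t.
\end{equation}

\subsection{Concentration}

\begin{lem}\label{L:conc}{\bf [Concentration]}
There is $C=C(d,\rho,\nu)$ such that for all $\gamma\in(0,\infty)$, $T\geq1$ and
$t\in[0,T]$,
\[
\P^\xi\big(|H_t-h(t)|>\gamma T^{4/5}\big)\leq Ce^{-T^{1/20}/C}.
\]
\end{lem}

\begin{proof}
Let $n:=\lceil\sqrt T\rceil$ and $a:=1/(2c\sqrt T)$. Write $\xi=\xi_1+\dots+\xi_n$, where
the $\xi_i$ come from independent trap systems with density $\nu/n$. Let $\E_i$ denote
expectation over $\xi_i$ alone, and let $I_i:=\int_0^t\xi_i(s,X(s))\dd s$.

We first bound $I_i$ for a fixed path $X$, by Khas'minskii's argument. The Markov property
and \eqref{max} give, for $k\geq1$,
\[
\frac{\Q[L_t^k]}{k!}
=\int_{0<s_1<\dots<s_k<t}\ \prod_{j=2}^kq_{s_j-s_{j-1}}\big(X(s_j)-X(s_{j-1})\big)
\dd s_1\cdots{\rm d}s_k\leq Tg(T)^{k-1}.
\]
Since $ag(T)\leq1/2$, summing over $k$ gives $\Q[e^{aL_t}-1]\leq2aT\leq n/c$. By
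\eqref{poisson} with density $\nu/n$,
\begin{equation}\label{kh}
\E_i[e^{aI_i}]\leq e^{\nu/c}=:M\qquad\text{for every path }X.
\end{equation}

Next we bound the influence of $\xi_i$ on $F:=aH_t/\gamma$. Let $\langle\cdot\rangle_i$
denote expectation under the law of $X$ conditioned to survive the traps $\xi-\xi_i$ until
time $t$. This law does not depend on $\xi_i$. By Jensen's inequality,
\[
0\leq D_i:=F(\xi)-F(\xi-\xi_i)
=-\frac a\gamma\log\big\langle e^{-\gamma I_i}\big\rangle_i\leq\langle aI_i\rangle_i .
\]
Hence $\E_i[e^{D_i}]\leq\langle\E_i[e^{aI_i}]\rangle_i\leq M$ by \eqref{kh}. For
$|\theta|\leq1$, the inequality $\log x\leq x-1$ and the exponential series now give
\[
\log\E_i\big[e^{\theta(D_i-\E_iD_i)}\big]
\leq\E_i\big[e^{\theta D_i}-1-\theta D_i\big]\leq\theta^2\E_i[e^{D_i}]\leq M\theta^2.
\]

Finally, let $\Fi_i:=\sigma(\xi_1,\dots,\xi_i)$. As $F-D_i$ does not depend on $\xi_i$, the
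martingale differences of $F$ are
\[
V_i:=\E^\xi[F\,|\,\Fi_i]-\E^\xi[F\,|\,\Fi_{i-1}]=\E^\xi[D_i-\E_iD_i\,|\,\Fi_i].
\]
By the conditional Jensen inequality,
$\E^\xi[e^{\theta V_i}\,|\,\Fi_{i-1}]\leq e^{M\theta^2}$. Iterating over $i$ with
$\theta=\pm n^{-1/2}$, we get $\E^\xi[\exp\{|F-\E^\xi F|/\sqrt n\}]\leq2e^M$. Since
$\sqrt n/a\leq3cT^{3/4}$, Markov's inequality bounds the probability in the lemma by
$2e^M\exp\{-T^{1/20}/(3c)\}$.
\end{proof}

\subsection{Existence of the quenched Lyapunov exponent}

\begin{prop}\label{P:mean}{\bf [Convergence of the mean]}
For every $\gamma\in(0,\infty)$, the limit $\tilde\lambda:=\lim_{t\to\infty}h(t)/t$ exists
in $[0,\gamma\nu]$. For every $\gamma_0<\infty$, there is
$T_0=T_0(d,\gamma_0,\kappa,\rho,\nu)$ such that
\begin{equation}\label{rate}
|h(t)-\tilde\lambda t|\leq21\gamma t^{4/5}+1
\qquad\text{for all }\gamma\in(0,\gamma_0]\text{ and }t\geq T_0.
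\end{equation}
\end{prop}

\begin{proof}
We first show that $h$ is almost additive. Let $s,t>0$ with $T:=s+t\geq T_0$, and let
$\delta:=\gamma T^{4/5}$. Let $Z^{s,x}_t$ be the survival probability in the shifted field
$\xi(s+\cdot,x+\cdot)$; it has the same law as $Z_t$. By the Markov property of $X$,
\begin{equation}\label{markov}
Z_T=\sum_xz(x)Z^{s,x}_t,\qquad Z_s=\sum_xz(x),
\end{equation}
where $z(x)\leq\P^X_0(X(s)=x)$ is the quenched probability that $X$ is alive and at $x$ at
time $s$.

Apply Lemma~\ref{L:conc} to $H_T$, to $H_s$, and to $-\log Z^{s,x}_t$ for all
$|x|_\infty\leq T^2$. These are at most $(2T^2+1)^d+2$ random variables. If $T_0$ is large,
a union bound therefore provides a realization of $\xi$ in which each of them is within
$\delta$ of its mean. Fix such a realization. By \eqref{h},
$Z_s\geq Z_T\geq e^{-\gamma_0(\nu+1)T}$. On the other hand, the exponential Chebyshev
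inequality for the number of jumps gives
$\P^X_0(|X(s)|_\infty>T^2)\leq e^{2\kappa T-T^2}$. So if $T_0$ is large, the terms with
$|x|_\infty>T^2$ make up at most half of each sum in \eqref{markov}, and
\[
\tfrac12Z_s\,e^{-h(t)-\delta}\leq Z_T\leq2Z_s\,e^{-h(t)+\delta}.
\]
Taking logarithms, we obtain the deterministic inequality
\begin{equation}\label{add}
|h(s+t)-h(s)-h(t)|\leq3\gamma(s+t)^{4/5}+1\qquad\text{whenever }s+t\geq T_0.
\end{equation}

We conclude by the dyadic argument of Hyers and Rassias \cite{H41,R78}. For $k\geq1$ and
$2^kt\geq T_0$, \eqref{add} gives
\[
\big|2^{-k}h(2^kt)-2^{-(k-1)}h(2^{k-1}t)\big|\leq3\gamma t^{4/5}2^{-k/5}+2^{-k}.
\]
Hence $\ell(t):=\lim_k2^{-k}h(2^kt)$ exists for all $t>0$. Since
$3\sum_{k\geq1}2^{-k/5}<21$, we have $|h(t)-\ell(t)|\leq21\gamma t^{4/5}+1$ for
$t\geq T_0$. Applying \eqref{add} to $2^ks$ and $2^kt$ shows that
$\ell(s+t)=\ell(s)+\ell(t)$. A nonnegative additive function on $(0,\infty)$ is linear, so
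$\ell(t)=\tilde\lambda t$ for some $\tilde\lambda\geq0$. This proves \eqref{rate}, and
$\tilde\lambda\leq\gamma\nu$ follows from \eqref{h}.
\end{proof}

\subsection{Positivity of the quenched Lyapunov exponent}

\begin{proof}[Proof of Theorem~\ref{T:que}]
By Lemma~\ref{L:conc}, \eqref{rate} and Borel--Cantelli, almost surely
$H_n=\tilde\lambda n+O(n^{4/5})$ along $n\in\N$. This extends to real times because $H_t$
is nondecreasing.

For positivity, take $\gamma_0=1$, and let $\gamma\leq1$ be so small that
$t:=\gamma^{-3/2}\geq T_0$. Dividing \eqref{rate} by $\gamma t$ and using \eqref{h}, we get
\[
\nu\geq\frac{\tilde\lambda}{\gamma}
\geq\frac{\nu}{1+c\gamma^{1/4}}-21\gamma^{3/10}-\gamma^{1/2}.
\]
Thus $\tilde\lambda/\gamma\to\nu$ as $\gamma\downarrow0$, and in particular
$\tilde\lambda>0$ for all small $\gamma$. By \eqref{Z}, $\tilde\lambda$ is nondecreasing in
$\gamma$. It is therefore positive for every $\gamma>0$.
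\end{proof}

\subsection{The quenched Lyapunov exponent for the PAM}

\begin{proof}[Proof of Theorem~\ref{T:pam}]
Since $u(n,0)$ has the law of $Z_n$, the same Borel--Cantelli argument gives
$-\log u(n,0)=\tilde\lambda n+O(n^{4/5})$ almost surely. We interpolate as in
\cite{DGRS12}. For $s<t$, forbidding $X$ to jump before time $t-s$ in \eqref{u} gives
\[
u(t,0)\geq u(s,0)\exp\Big\{-\kappa(t-s)-\gamma\int_s^t\xi(r,0)\dd r\Big\}.
\]
With $J_n:=\int_n^{n+1}\xi(r,0)\dd r$, it follows that for $t\in[n,n+1]$,
\[
u(n,0)\,e^{-\kappa-\gamma J_n}\leq u(t,0)\leq u(n+1,0)\,e^{\kappa+\gamma J_n}.
\]
Now $\E^\xi[J_n^2]\leq\nu+\nu^2$ and $\sum_nn^{-8/5}<\infty$. By Chebyshev's inequality and
Borel--Cantelli, almost surely $J_n\leq n^{4/5}$ for all large $n$, and the theorem follows.
\end{proof}

\begin{thebibliography}{MOBC04}
\small

\bibitem[AZ13]{AZ13}
K.\,S.~Alexander and N.~Zygouras. Subgaussian concentration and rates of convergence in
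directed polymers. {\em Electron. J. Probab.} 18, 2013. arXiv:1204.1819.

\bibitem[ADS19]{ADS19}
S.~Athreya, A.~Drewitz and R.~Sun. Random walk among mobile/immobile traps: a short
review. In {\em Sojourns in Probability Theory and Statistical Physics III}, 1--22,
Springer, 2019. arXiv:1703.06617.

\bibitem[BL17]{BL17}
Q.~Berger and H.~Lacoin. The high-temperature behavior for the directed polymer in
dimension $1+2$. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 53, 2017.
arXiv:1506.09055.

\bibitem[BB02]{BB02}
A.\,J.~Bray and R.\,A.~Blythe. Exact asymptotics for one-dimensional diffusion with mobile
traps. {\em Phys. Rev. Lett.} 89, 150601, 2002.

\bibitem[BMB03]{BMB03}
A.\,J.~Bray, S.\,N.~Majumdar and R.\,A.~Blythe. Formal solution of a class of
reaction-diffusion models: reduction to a single-particle problem. {\em Phys. Rev. E} 67,
060102, 2003. arXiv:cond-mat/0212226.

\bibitem[DGRS12]{DGRS12}
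A.~Drewitz, J.~G\"artner, A.\,F.~Ram\'irez and R.~Sun. Survival probability of a random
walk among a Poisson system of moving traps. In {\em Probability in Complex Physical
Systems}, 119--158, Springer, 2012. arXiv:1010.3958.

\bibitem[EHM14]{EHM14}
D.~Erhard, F.~den Hollander and G.~Maillard. The parabolic Anderson model in a dynamic
random environment: basic properties of the quenched Lyapunov exponent. {\em Ann. Inst. H.
Poincar\'e Probab. Statist.} 50, 2014. arXiv:1208.0330.

\bibitem[EHM15]{EHM15}
D.~Erhard, F.~den Hollander and G.~Maillard. The parabolic Anderson model in a dynamic
random environment: space-time ergodicity for the quenched Lyapunov exponent. {\em Probab.
Theory Related Fields} 162, 2015. arXiv:1304.2274.

\bibitem[H41]{H41}
D.\,H.~Hyers. On the stability of the linear functional equation. {\em Proc. Nat. Acad.
Sci. USA} 27, 222--224, 1941.

\bibitem[J26]{J26}
P.\,R.~Jain. Annealed survival probability of random walk in an inhomogeneous Poisson
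environment of mobile traps. arXiv:2609.04722, 2026.

\bibitem[KS03]{KS03}
H.~Kesten and V.~Sidoravicius. Branching random walk with catalysts. {\em Electron. J.
Probab.} 8, 2003.

\bibitem[KS05]{KS05}
H.~Kesten and V.~Sidoravicius. The spread of a rumor or infection in a moving population.
{\em Ann. Probab.} 33, 2402--2462, 2005.

\bibitem[LL10]{LL10}
G.\,F.~Lawler and V.~Limic. {\em Random Walk: A Modern Introduction}. Cambridge University
Press, 2010.

\bibitem[LW09]{LW09}
Q.~Liu and F.~Watbled. Exponential inequalities for martingales and asymptotic properties
of the free energy of directed polymers in a random environment. {\em Stochastic Process.
Appl.} 119, 2009. arXiv:0812.1719.

\bibitem[MOBC04]{MOBC04}
M.~Moreau, G.~Oshanin, O.~B\'enichou and M.~Coppey. Lattice theory of trapping reactions
with mobile species. {\em Phys. Rev. E} 69, 046101, 2004.

\bibitem[PSSS13]{PSSS13}
Y.~Peres, A.~Sinclair, P.~Sousi and A.~Stauffer. Mobile geometric graphs: detection,
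coverage and percolation. {\em Probab. Theory Related Fields} 156, 273--305, 2013.
arXiv:1008.0075.

\bibitem[R78]{R78}
Th.\,M.~Rassias. On the stability of the linear mapping in Banach spaces. {\em Proc. Amer.
Math. Soc.} 72, 297--300, 1978.

\end{thebibliography}

\end{document}
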